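# Muckenhoupt's Theorem on Mixed-Norm Lebesgue Spaces with General Weights

Claude

*Autonomous unpublished manuscript*

## Preface

The mixed-norm Lebesgue spaces of Benedek and Panzone [3] measure different variables with different exponents. They occur throughout harmonic analysis and in the study of evolution equations; see, for instance, [14] for a survey and [5] for parabolic equations. The boundedness of maximal operators on these spaces goes back to Fefferman and Stein [7] and Bagby [2]. On the other hand, in 1972, Muckenhoupt [21] described all weights for which the Hardy–Littlewood maximal operator is bounded on a weighted Lebesgue space. It is natural to ask for such a description for the norm
$$\|f\|_{L^{(p,q)}_u}:=\left\{\int_{\mathbb R^m}\left[\int_{\mathbb R^n}|f(x,y)u(x,y)|^p\,dx\right]^{q/p}dy\right\}^{1/q}.$$

In 2007, Kurtz [15] introduced the mixed-norm analogue of Muckenhoupt's condition (see Definition 1.2 below). He proved that it characterizes the boundedness of the strong maximal operator when $u(x,y)=u_1(x)u_2(y)$. The inequality of Andersen and John [1], the results of Ho [13], and the estimates in [5] also rely on a product structure. To our knowledge, two questions have remained open. Is Kurtz's condition sufficient for general weights? If not, which weights are the right ones?

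Meanwhile, much has been learned about maximal operators on general function spaces; see, for instance, [22, 25]. The factorization theory of Rubio de Francia [23], developed for lattices by Rutsky [24], converts vector-valued inequalities into the existence of a suitable majorant for *every* function in a dual space. Very recently, Lerner [16] showed that the boundedness of the maximal operator passes from a concave Banach function space to its associate space. Gonçalves, Oikari, and Roberts [12] characterized this boundedness on weighted variable Lebesgue spaces by a Muckenhoupt condition together with one auxiliary function. Their theorem is the closest in form to ours.

One of our steps resembles an idea of Li, Yang, and Huang [19]. They treated generalized Herz spaces, which are built from $\ell^q(L^p)$ with a weight in the outer index, as ball quasi-Banach function spaces $X$. They computed the norm of a power $X^{1/s}$ against a concrete norming space instead of the associate space, and required powered maximal operators to be bounded only on that norming space [19, Section 4.3]. For $X=L^{(p,q)}_u$ with $p<q$, the functions $g(y)[u(x,y)]^p$ with $g\in L^{(q/p)'}(\mathbb R^m)$ form a norming space for $X^{1/p}$. Powered maximal operators act boundedly on these $g$, whatever $u$ is. We construct our auxiliary weights in this space.

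This article answers both questions. Kurtz's condition is sufficient for all weights only when $p=q$. For all $p,q\in(1,\infty)$, the strong maximal operator is bounded on $L^{(p,q)}_u$ if and only if Kurtz's condition holds and there is a *single* weight $v\in A_1(\mathbb R^m)$ such that
$$[u(x,y)]^p\,[v(y)]^{1-p/q}$$
is a strong $A_p$ weight. The same statement, with cubes in place of rectangles, holds for the Hardy–Littlewood maximal operator.

In more detail, the sections are arranged as follows.

In Section 1, we collect definitions and standard tools.

In Section 2, we use the norming space to exchange the outer exponent for an $A_1$ weight.

In Section 3, we characterize the weights for the strong maximal operator for any number of exponents (Theorem 3.2).

Section 4 treats both maximal operators for two exponents (Theorem 4.2). There we also give an equivalent packing condition that involves no auxiliary weight. We do not characterize the weights for the Hardy–Littlewood operator with three or more exponents.

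In Section 5, we show that Kurtz's condition is insufficient as soon as two exponents differ (Theorem 5.1).

We close with some notation. We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of the functions and sets involved. We write $p'$ for the conjugate exponent and $\vec p\,'$ for the vector of conjugate exponents. The symbol $\langle f\rangle_E$ denotes the mean of $f$ over $E$, and $\|f\|_{r,E}:=\langle|f|^r\rangle_E^{1/r}$. Cubes have edges parallel to the axes, and $l(Q)$ is the edge length of $Q$. Infima of functions are essential infima. A *weight* is a measurable function that is positive and finite almost everywhere.

## 1 Weighted Mixed-Norm Lebesgue Spaces

In this section, we introduce the spaces and the weight classes, and then record the tools used later. Let $\mathbb R^N=\mathbb R^{n_1}\times\cdots\times\mathbb R^{n_d}$, with points $x=(x_1,\dots,x_d)$.

**Definition 1.1.** Let $\vec p\in(0,\infty)^d$. The quantity $\|f\|_{\vec p}$ is obtained by taking the $L^{p_1}$ norm in $x_1$, then the $L^{p_2}$ norm in $x_2$, and so on. For a weight $u$, the space $L^{\vec p}_u$ consists of all measurable $f$ with $\|uf\|_{\vec p}<\infty$.

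For $\vec p\in(1,\infty)^d$, the associate space of $L^{\vec p}_u$ is $L^{\vec p\,'}_{1/u}$ (see [3]), and
$$\|uf\|_{\vec p}=\sup\left\{\|fg\|_{L^1}:\ \|g/u\|_{\vec p\,'}=1\right\}.\tag{1.1}$$

A *rectangle* is a product of cubes $Q_k\subset\mathbb R^{n_k}$. Let $\mathcal R$ be the set of rectangles and $\mathcal Q$ the set of cubes of $\mathbb R^N$. For $\mathcal B\in\{\mathcal Q,\mathcal R\}$, let
$$\mathcal M_{\mathcal B}f:=\sup_{R\in\mathcal B}\langle|f|\rangle_R\mathbf 1_R .$$
Let $\mathcal M_i$ be the Hardy–Littlewood maximal operator in the variable $x_i$, and let $\mathcal M_i^{(r)}f:=[\mathcal M_i(|f|^r)]^{1/r}$. By the theorems of Lebesgue and Fubini,
$$\mathcal M_if\le\mathcal M_{\mathcal R}f\le\mathcal M_d\cdots\mathcal M_1f\quad\text{almost everywhere.}\tag{1.2}$$
These operators commute with increasing limits of nonnegative functions. Hence a norm inequality for them needs to be checked only when $f$ and $uf$ are bounded and have bounded support.

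**Definition 1.2.** Let $\vec p\in(1,\infty)^d$ and $s\in(1,\infty)$.

(i) For $R\in\mathcal R$, let $\|f\|_{\vec p,R}:=\|f\mathbf 1_R\|_{\vec p}/\|\mathbf 1_R\|_{\vec p}$. We write $u\in\mathcal A_{\vec p}(\mathcal B)$ if
$$[u]_{\vec p,\mathcal B}:=\sup_{R\in\mathcal B}\|u\|_{\vec p,R}\|u^{-1}\|_{\vec p\,',R}<\infty .$$
When $\vec p=(s,\dots,s)$, we write $\mathcal A_s(\mathcal B)$ and $[u]_{s,\mathcal B}$.

(ii) We write $u\in\mathcal A_s^i$ if $u$, as a function of $x_i$, satisfies $\sup_Q\|u\|_{s,Q}\|u^{-1}\|_{s',Q}\le C$ for almost all values of the other variables.

(iii) We write $v\in A_1^i$ if $v$ is a weight and $\mathcal M_iv\le Cv$ almost everywhere.

**Remark 1.3.** The condition $u\in\mathcal A_s(\mathcal Q)$ means that $u^s$ is a classical $A_s$ weight. Up to normalization, $\mathcal A_{\vec p}(\mathcal R)$ is Kurtz's class. From $\langle|f|\rangle_R\mathbf 1_R\le\mathcal M_{\mathcal B}f$ and (1.1), we obtain
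$$[u]_{\vec p,\mathcal B}\le\|\mathcal M_{\mathcal B}\|_{L^{\vec p}_u\to L^{\vec p}_u}.\tag{1.3}$$

The next three lemmas are known. The first follows from Muckenhoupt's theorem by induction on $k$, using Fubini's theorem and extrapolation; see [1, 4, 15].

**Lemma 1.4.** Let $s\in(1,\infty)$, $w\in A_s(\mathbb R^m)$, and $\vec r\in(1,\infty)^k$. Let $\|\cdot\|_{\vec r}$ be the mixed norm on a product of $k$ $\sigma$-finite measure spaces, and let $\mathcal M$ act in $y\in\mathbb R^m$. Then
$$\int_{\mathbb R^m}\|\mathcal Mf(\cdot,y)\|_{\vec r}^s\,w(y)\,dy\le C\int_{\mathbb R^m}\|f(\cdot,y)\|_{\vec r}^s\,w(y)\,dy,$$
where $C$ depends on $w$ only through an upper bound for its $A_s$ constant. In particular, every $\mathcal M_i$ is bounded on the unweighted space $L^{\vec p}$ for $\vec p\in(1,\infty)^d$.

The second is the sparse bound for the maximal operator; see, for instance, [17, 18].

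**Lemma 1.5.** There are $3^N$ dyadic grids in $\mathbb R^N$, each a product of one-dimensional grids, with the following property. For any bounded $f$ with bounded support, $\mathcal M_{\mathcal Q}f$ is at most a dimensional constant times a sum, with one term for each grid, of functions
$$\sum_{R\in\mathcal S}\langle|f|\rangle_R\mathbf 1_{E_R}.$$
Here $\mathcal S$ is a subfamily of the grid, and the sets $E_R\subset R$ are pairwise disjoint with $|E_R|\ge|R|/2$.

The third is the dyadic form of Gehring's lemma [11].

**Lemma 1.6.** Let $0<a<b<\infty$ and $h\in L^b(Q)$. Suppose that $\|h\|_{b,Q'}\le K\|h\|_{a,Q'}$ for every dyadic subcube $Q'$ of the cube $Q$. Then $\|h\|_{\rho b,Q}\le C\|h\|_{b,Q}$, where $\rho>1$ and $C$ depend only on $a$, $b$, $K$, and the dimension.

We use it to perturb weights.

**Lemma 1.7.** Let $s\in(1,\infty)$ and $K\ge1$. There are $\rho>1$, $\varepsilon_0\in(0,1)$, and $C$, depending only on $s$, $K$, and the dimension, such that the following statements hold whenever $[U]_{s,\mathcal Q}\le K$.

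(i) $\|U\|_{\rho s,Q}\|U^{-1}\|_{\rho s',Q}\le C$ for every cube $Q$.

(ii) If $W$ is a weight with $\mathcal M_{\mathcal Q}W\le KW$ and $|\varepsilon|\le\varepsilon_0$, then $[UW^\varepsilon]_{s,\mathcal Q}\le CK$.

*Proof.* We have $\|U\|_{s,Q}\le K/\langle U^{-1}\rangle_Q\le K\langle U\rangle_Q$, and likewise $\|U^{-1}\|_{s',Q}\le K\langle U^{-1}\rangle_Q$. So (i) follows from Lemma 1.6. If $|\varepsilon|\rho'\max\{s,s'\}\le1$, then
$$\|W^\varepsilon\|_{\rho's,Q}\|W^{-\varepsilon}\|_{\rho's',Q}\le\left(\langle W\rangle_Q\langle W^{-1}\rangle_Q\right)^{|\varepsilon|}\le K.$$
Together with (i) and Hölder's inequality, this gives (ii). ∎

Finally, we recall the extrapolation argument; compare [4] and [19, Section 1.8]. Call a family of pairs $(F,G)$ of nonnegative functions *$\mathcal B$-admissible* if there is an $r\in(1,\infty)$ such that, for every $K$, we have $\|UF\|_{L^r}\le C_K\|UG\|_{L^r}$ for all pairs and all $U$ with $[U]_{r,\mathcal B}\le K$.

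**Lemma 1.8.** Let $\vec p\in(1,\infty)^d$, and let $\mathcal M_{\mathcal B}$ be bounded on both $L^{\vec p}_u$ and $L^{\vec p\,'}_{1/u}$. Then $\|uF\|_{\vec p}\lesssim\|uG\|_{\vec p}$ on every $\mathcal B$-admissible family.

*Proof.* Let $A$ bound both operator norms. We may assume that $0<\|uG\|_{\vec p}<\infty$. Let $g\ge0$ satisfy $\|g/u\|_{\vec p\,'}=1$, and put
$$a:=\sum_{j\ge0}(2A)^{-j}\mathcal M_{\mathcal B}^jG,\qquad b:=\sum_{j\ge0}(2A)^{-j}\mathcal M_{\mathcal B}^jg .$$
Then $\mathcal M_{\mathcal B}a\le2Aa$ and $\mathcal M_{\mathcal B}b\le2Ab$. Hence $U:=b^{1/r}a^{-1/r'}$ satisfies $[U]_{r,\mathcal B}\le2A$, and
$$\int Fg\le\|UF\|_{L^r}\|b/U\|_{L^{r'}}\lesssim\|Ua\|_{L^r}\|b/U\|_{L^{r'}}=\int ab\le4\|uG\|_{\vec p}.$$
Now apply (1.1). ∎

## 2 Norming Spaces and the Outer Exponent

The aim of this section is to replace the outer exponent by the next inner one, at the cost of one $A_1$ weight in the outer variables.

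Fix $1\le k<i\le d$ and let $z:=(x_{k+1},\dots,x_d)$. Assume that $\vec p\in(1,\infty)^d$ has the form
$$\vec p=(p_1,\dots,p_{k-1},p,s,\dots,s).\tag{2.1}$$
For a weight $u$, let $\Lambda f(z):=\|(uf)(\cdot,z)\|_{(p_1,\dots,p_{k-1},p)}$, so that $\|uf\|_{\vec p}=\|\Lambda f\|_{L^s}$.

**Theorem 2.1.** Let $p\ne s$, and write $1/p-1/s=\kappa/t$ with $\kappa\in\{-1,1\}$ and $t>0$. Let $T$ be $\mathcal M_i$ or $\mathcal M_{\mathcal Q}$. Assume that, for all finite families $\{f_j\}_j$,
$$\Big\|\Big[\sum_j(\Lambda Tf_j)^p\Big]^{1/p}\Big\|_{L^s}\le C_0\Big\|\Big[\sum_j(\Lambda f_j)^p\Big]^{1/p}\Big\|_{L^s}.\tag{2.2}$$
Then, for every $\varepsilon\in(0,1)$, there is a weight $H=H(z)$ such that

(i) $T$ is bounded on $L^{(p_1,\dots,p_{k-1},p,\dots,p)}_{uH^\kappa}$ with norm at most $6C_0$;

(ii) $\mathcal M_iH\le BH$, where $B\ge1$ depends only on $p$, $s$, and $n_i$;

(iii) $H^{(1-\varepsilon)t}\in A_1^i$.

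**Remark 2.2.** Part (i) is Rubio de Francia's argument [23], [10, Chapter VI]. Running several operators in one iteration is also the device used in [12]. What we need is that the constants in (i) and (ii) do not depend on $\varepsilon$. This will allow Lemma 1.7 to absorb the loss in (iii).

To prove Theorem 2.1, we need the following lemma of Maurey [20]; see also [10, Chapter VI]. Its first part is the Hahn–Banach theorem in $L^{s/p}$.

**Lemma 2.3.** Let $p$, $s$, and $t$ be as above, and let $\mathcal F$ be a set of nonnegative functions in $L^s$. Let $\mathcal G$ consist of all finite expressions $(\sum_j\lambda_j\phi_j^p)^{1/p}$ with $\phi_j\in\mathcal F$, $\lambda_j\ge0$, and $\sum_j\lambda_j=1$.

(i) If $s>p$ and $\|\psi\|_{L^s}\ge1$ for all $\psi\in\mathcal G$, then there is an $h\ge0$ with $\|h\|_{L^t}\le1$ and $\|\phi h\|_{L^p}\ge1$ for all $\phi\in\mathcal F$.

(ii) If $s<p$ and $\|\psi\|_{L^s}\le1$ for all $\psi\in\mathcal G$, then there is an $h\ge0$ with $\|h\|_{L^t}\le1$ and $\|\phi/h\|_{L^p}\le1$ for all $\phi\in\mathcal F$, where $0/0:=0$.

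*Proof of Theorem 2.1.* Let $h(z)>0$ satisfy $\|h\|_{L^t}\le1$. We claim that there is an $h'\ge0$ with $\|h'\|_{L^t}\le1$ such that, for all $f$,
$$\begin{aligned}\|h\,\Lambda Tf\|_{L^p}&\le C_0\|h'\Lambda f\|_{L^p}&&\text{if }s>p,\\ \|(\Lambda Tf)/h'\|_{L^p}&\le C_0\|(\Lambda f)/h\|_{L^p}&&\text{if }s<p.\end{aligned}\tag{2.3}$$
If $s>p$, apply Lemma 2.3(i) to the functions $C_0\Lambda f$ with $f\in L^{\vec p}_u$ and $\|h\Lambda Tf\|_{L^p}=1$. If $s<p$, apply Lemma 2.3(ii) to the functions $C_0^{-1}\Lambda Tf$ with $\|(\Lambda f)/h\|_{L^p}\le1$. In both cases the hypothesis follows from (2.2) and Hölder's inequality. Homogeneity and monotone convergence then give (2.3).

Let $r:=p$ if $s>p$, and $r:=p'$ if $s<p$. Since $1<s<\infty$, we have $r<t$ in both cases. Let $\tau:=\max\{r,(1-\varepsilon)t\}$. For $a\in\{r,\tau\}$, let $B_a<\infty$ be the norm of $\mathcal M_i^{(a)}$ on $L^t(dz)$. Start from any $h_0>0$ with $\|h_0\|_{L^t}\le1$, and define
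$$h_{j+1}:=\frac13\left[h_j'+\frac{\mathcal M_i^{(r)}h_j}{B_r}+\frac{\mathcal M_i^{(\tau)}h_j}{B_\tau}\right],\qquad g_j:=2^{-j}h_j,\qquad H:=\Big(\sum_{j\ge0}g_j^r\Big)^{1/r}.$$
Each $h_j$ is positive with $\|h_j\|_{L^t}\le1$, so $H$ is a weight. For $a\in\{r,\tau\}$, we have $a\ge r$, and Minkowski's inequality gives
$$\left[\mathcal M_i^{(a)}H\right]^r\le\sum_j\left[\mathcal M_i^{(a)}g_j\right]^r\le(6B_a)^r\sum_jg_{j+1}^r\le(6B_aH)^r .$$
By Jensen's inequality, this proves (ii) with $B:=6B_r$, and also (iii). To prove (i), we consider two cases.

*Case 1)* $s>p$. By (2.3), $\|g_j\Lambda Tf\|_{L^p}\le6C_0\|g_{j+1}\Lambda f\|_{L^p}$. Summing the $p$-th powers over $j$ gives $\|H\Lambda Tf\|_{L^p}\le6C_0\|H\Lambda f\|_{L^p}$.

*Case 2)* $s<p$. By (2.3), $\|(\Lambda Tf)/g_{j+1}\|_{L^p}\le6C_0\|(\Lambda f)/g_j\|_{L^p}$ for all $f$. Write $f=\sum_jf_j$ with $f_j:=(g_j/H)^{p'}f$. By countable subadditivity and Hölder's inequality,
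$$\Lambda Tf\le\sum_j\Lambda Tf_j\le H\Big[\sum_j\Big(\frac{\Lambda Tf_j}{g_{j+1}}\Big)^p\Big]^{1/p}.$$
Since $(p'-1)p=p'$, we also have $\sum_j[(\Lambda f_j)/g_j]^p=[(\Lambda f)/H]^p$. Therefore $\|(\Lambda Tf)/H\|_{L^p}\le6C_0\|(\Lambda f)/H\|_{L^p}$.

This proves (i) in both cases, and hence Theorem 2.1. ∎

## 3 Boundedness of the Strong Maximal Operator

In this section, we characterize the boundedness of each $\mathcal M_i$, and hence of $\mathcal M_{\mathcal R}$, on $L^{\vec p}_u$. The condition depends on the running minima and maxima of the exponents.

**Definition 3.1.** Let $\vec p\in(1,\infty)^d$ and $i\in\{1,\dots,d\}$. For $k\le i$, let
$$p_k^-:=\min\{p_k,\dots,p_i\},\qquad p_k^+:=\max\{p_k,\dots,p_i\}.$$
For either sign, we write $u\in\mathcal W^\pm_{\vec p,i}$ if there are $v_2,\dots,v_i\in A_1^i$, with $v_k$ depending only on $(x_k,\dots,x_d)$, such that
$$u\prod_{k=2}^iv_k^{\,1/p^\pm_{k-1}-1/p^\pm_k}\in\mathcal A^i_{p_1^\pm}.\tag{3.1}$$
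For $i=1$, this means that $u\in\mathcal A^1_{p_1}$.

Taking reciprocals in (3.1) shows that
$$u\in\mathcal W^+_{\vec p,i}\iff u^{-1}\in\mathcal W^-_{\vec p\,',i}.\tag{3.2}$$

**Theorem 3.2.** Let $\vec p\in(1,\infty)^d$ and let $u$ be a weight.

(i) $\mathcal M_i$ is bounded on $L^{\vec p}_u$ if and only if $u\in\mathcal W^-_{\vec p,i}\cap\mathcal W^+_{\vec p,i}$.

(ii) $\mathcal M_{\mathcal R}$ is bounded on $L^{\vec p}_u$ if and only if $u\in\mathcal W^-_{\vec p,i}\cap\mathcal W^+_{\vec p,i}$ for every $i$. In this case, it is also bounded on $L^{\vec p\,'}_{1/u}$.

**Remark 3.3.** If all exponents equal $p$, the auxiliary weights disappear and we recover the classical strong $A_p$ condition.

To prove the necessity, we need the following lemma. It uses only the fact that $\mathcal M_i$ commutes with multiplication by nonnegative functions of the other variables.

**Lemma 3.4.** Let $\mathcal M_i$ be bounded on $L^{\vec p}_u$ with norm at most $C_0$.

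(i) The same bound holds when $p_{i+1},\dots,p_d$ are replaced by $p_i$.

(ii) If $k<i$ and $\vec p$ has the form (2.1), then the same bound holds when $p_k=p$ is replaced by $s$.

(iii) If $k<i$ and $\vec p$ has the form (2.1), then (2.2) holds for $T=\mathcal M_i$.

*Proof.* For (i) and (ii), let $uf$ be bounded with bounded support.

(i) Let $a$ and $b$ be the norms of $u\mathcal M_if$ and $uf$ in the variables $x_1,\dots,x_i$. They are functions of $(x_{i+1},\dots,x_d)$. Let $E:=\{a>C_0b\}$. Applying the hypothesis to $f\mathbf 1_E$, we find that the norm of $a\mathbf 1_E$ is at most the finite norm of $C_0b\mathbf 1_E$. Hence $|E|=0$. The pointwise bound $a\le C_0b$ implies (i).

(ii) Let $a(x_k,z)$ and $b(x_k,z)$ be the norms of $u\mathcal M_if$ and $uf$ in the variables $x_1,\dots,x_{k-1}$ (their absolute values if $k=1$). For a cube $P\subset\mathbb R^{n_k}$, the hypothesis applied to $f\mathbf 1_P(x_k)$ gives
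$$\int\|a(\cdot,z)\|_{p,P}^s\,dz\le C_0^s\int\|b(\cdot,z)\|_{p,P}^s\,dz .$$
Let $P$ shrink to $x_k$. For almost every $x_k$, the inner averages converge for almost every $z$, by the theorems of Lebesgue and Fubini. Since $b$ is bounded with bounded support, Fatou's lemma and dominated convergence give $\int a(x_k,z)^s\,dz\le C_0^s\int b(x_k,z)^s\,dz$. Integration in $x_k$ proves (ii).

(iii) Let $f_1,\dots,f_J\in L^{\vec p}_u$. For $\nu\in\mathbb N$, let $E_{j,\nu}$ be the set of all $x_k$ for which the first coordinate of $\nu x_k$ has fractional part in $[(j-1)/J,j/J)$. Put $f^\nu:=\sum_j\mathbf 1_{E_{j,\nu}}f_j$. Then $\mathcal M_if^\nu=\sum_j\mathbf 1_{E_{j,\nu}}\mathcal M_if_j$.

As $\nu\to\infty$, we have $\mathbf 1_{E_{j,\nu}}\to1/J$ in the weak-$*$ topology of $L^\infty(\mathbb R^{n_k})$. Hence, for almost every $z$,
$$(\Lambda f^\nu)^p\to\frac1J\sum_j(\Lambda f_j)^p,\qquad(\Lambda\mathcal M_if^\nu)^p\to\frac1J\sum_j(\Lambda\mathcal M_if_j)^p .$$
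Each sequence is dominated by $J$ times its limit. So (2.2) follows from $\|\Lambda\mathcal M_if^\nu\|_{L^s}\le C_0\|\Lambda f^\nu\|_{L^s}$. ∎

To prove the sufficiency, we need an estimate for products of $A_1$ weights.

**Lemma 3.5.** Let $v_2,\dots,v_i\in A_1^i$, with $v_k$ depending only on $(x_k,\dots,x_d)$. Let $\beta_k:=1/p^-_{k-1}-1/p^-_k\ge0$ and $V:=\prod_{k=2}^iv_k^{\beta_k}$. Then, for every $\sigma\in(0,p_1^-)$,
$$\left\|V^{-1}\mathcal M_i^{(\sigma)}(Vh)\right\|_{\vec p}\lesssim\|h\|_{\vec p}.$$

*Proof.* By fixing $x_{i+1},\dots,x_d$, we may assume that $i=d$. The case $d=1$ is the maximal theorem, so let $d\ge2$ and $\|h\|_{\vec p}=1$.

Let $\theta_l:=p_l^-/p_l\in(0,1]$, and let $\eta>0$ be small. Define $\sigma_k$ and $\vec P_k=(P_{k,1},\dots,P_{k,d})$ by
$$\frac1{\sigma_1}:=\frac1{p_d},\qquad\frac1{P_{1,l}}:=\frac{\theta_l}{p_d}-(d-1)\eta,$$
and, for $k\ge2$,
$$\frac1{\sigma_k}:=\beta_k+2\eta,\qquad\frac1{P_{k,l}}:=\begin{cases}\theta_l\beta_k+\eta,&l<k,\\ \eta,&l\ge k.\end{cases}$$
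Note that $\sum_{k>l}\beta_k=1/p_l^--1/p_d$. Hence, for small $\eta$,
$$\sigma_k<P_{k,l}<\infty,\qquad\sum_k\frac1{P_{k,l}}=\frac1{p_l},\qquad\sum_k\frac1{\sigma_k}=\frac1{p_1^-}+2(d-1)\eta\le\frac1\sigma .$$

Next, we factor $h$. Let $N_0:=|h|$, and let $N_l$ be the norm of $h$ in the variables $x_1,\dots,x_l$. Put $\phi_l:=(N_{l-1}/N_l)^{p_l}$, with $\phi_l:=0$ where $N_l=0$. Then $\phi_l$ depends only on $(x_l,\dots,x_d)$, $\int\phi_l\,dx_l\le1$, and $|h|=\prod_l\phi_l^{1/p_l}$ almost everywhere. Thus the functions $h_k:=\prod_l\phi_l^{1/P_{k,l}}$ satisfy $|h|=\prod_kh_k$ and $\|h_k\|_{\vec P_k}\le1$. By Hölder's inequality,
$$V^{-1}\mathcal M_d^{(\sigma)}(Vh)\le\mathcal M_d^{(\sigma_1)}h_1\cdot\prod_{k=2}^dv_k^{-\beta_k}\mathcal M_d^{(\sigma_k)}\left(v_k^{\beta_k}h_k\right).$$
It therefore suffices to bound the $k$-th factor in $L^{\vec P_k}$.

For $k=1$, this is the unweighted case of Lemma 1.4. For $k\ge2$, we need $\mathcal M_d$ to be bounded on the space with exponents $\vec P_k/\sigma_k\in(1,\infty)^d$ and weight $v_k^{-\beta_k\sigma_k}$. The exponents of $x_k,\dots,x_d$ in this space all equal $S:=2+\beta_k/\eta$. By Fubini's theorem, we may thus fix $x_k,\dots,x_{d-1}$. The weight then depends only on $x_d$, and its $S$-th power is $v_k^{2-S}$. Since $v_k\in A_1^d$ and $0\le S-2\le S-1$, this power belongs to $A_S(\mathbb R^{n_d})$ with a uniformly bounded constant. Lemma 1.4 now applies, which completes the proof. ∎

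We now prove Theorem 3.2.

*Proof of Theorem 3.2.* Part (ii) follows from (i), (1.2), and (3.2). It remains to prove (i).

We begin with the necessity. Let $C_0$ be the norm of $\mathcal M_i$. Fix a sign and write $s_k:=p_k^\pm$. Let $\kappa:=1$ for the sign $-$ and $\kappa:=-1$ for the sign $+$. Let $B\ge1$ bound the constants in Theorem 2.1(ii) for all pairs of distinct exponents taken from $\vec p$. Let $\varepsilon_0$ be given by Lemma 1.7 on $\mathbb R^{n_i}$, with $s:=s_1$ and $K:=\max\{6^dC_0,B\}$. Put $\varepsilon:=\varepsilon_0/d$.

By downward induction on $k=i,\dots,1$, we construct weights $H_l=H_l(x_l,\dots,x_d)$, $k<l\le i$, such that $\mathcal M_i$ has norm at most $6^{i-k}C_0$ on
$$L^{(p_1,\dots,p_{k-1},s_k,\dots,s_k)}_{u_k},\qquad\text{where }u_k:=u\prod_{l=k+1}^iH_l^\kappa .$$
For $k=i$, this is Lemma 3.4(i). To pass from $k+1$ to $k$, we consider two cases.

*Case 1)* $s_k=s_{k+1}$. We use Lemma 3.4(ii) and put $H_{k+1}:=v_{k+1}:=1$.

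*Case 2)* $s_k\ne s_{k+1}$. Then $s_k=p_k$, and $1/s_k-1/s_{k+1}=\kappa/t$ for some $t>0$. By Lemma 3.4(iii), we may apply Theorem 2.1 with the above $\varepsilon$. It provides $H_{k+1}$, and we put $v_{k+1}:=H_{k+1}^{(1-\varepsilon)t}$.

In both cases,
$$v_{k+1}\in A_1^i,\qquad\mathcal M_iH_{k+1}\le BH_{k+1},\qquad v_{k+1}^{1/s_k-1/s_{k+1}}=H_{k+1}^{\kappa(1-\varepsilon)}.\tag{3.3}$$

At the end, $\mathcal M_i$ has norm at most $K$ on $L^{(s,\dots,s)}_U$, where $U:=u_1$ and $s=s_1$. Test this bound on
$$f:=U^{-s'}\mathbf 1_{\{U\ge1/j\}}\mathbf 1_Q(x_i)\mathbf 1_E,$$
where $j\in\mathbb N$, $Q$ has rational vertices, and $E$ is any set of finite measure in the other variables. We obtain $\|U\|_{s,Q}\|U^{-1}\mathbf 1_{\{U\ge1/j\}}\|_{s',Q}\le K$ for almost all values of the other variables. Letting $j\to\infty$ shows that $U\in\mathcal A^i_s$ with constant at most $K$.

By (3.3) and Hölder's inequality, $W:=(\prod_lH_l)^{1/d}$ satisfies $\mathcal M_iW\le BW$. By (3.3) again, the weight in (3.1) equals $UW^{-\kappa\varepsilon_0}$. It belongs to $\mathcal A^i_s$ by Lemma 1.7(ii). This proves the necessity.

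We turn to the sufficiency. Let $u\in\mathcal W^-_{\vec p,i}$, and let $V$ be the product in (3.1), so that $U:=uV\in\mathcal A^i_{p_1^-}$. Below, averages are taken in $x_i$ over cubes $Q\subset\mathbb R^{n_i}$, and $w_Q:=\exp\langle\log w\rangle_Q$. For almost all values of the other variables, $U_Q$ and $V_Q$ are well defined, and hence so is $u_Q=U_Q/V_Q$.

By Lemma 1.7(i) and Jensen's inequality, there is a $\sigma\in(1,p_1^-)$ with $U_Q\|U^{-1}\|_{\sigma',Q}\lesssim1$. Also $V_Q^{-1}\le\langle V^{-1}\rangle_Q$. Hence, for $x_i\in Q$,
$$u_Q\langle|f|\rangle_Q\lesssim\langle V^{-1}\rangle_Q\|Uf\|_{\sigma,Q}\le F(x),\qquad F:=\mathcal M_i\left(V^{-1}\mathcal M_i^{(\sigma)}(Vuf)\right).$$
By Lemmas 1.4 and 3.5, $\|F\|_{\vec p}\lesssim\|uf\|_{\vec p}$.

If also $u\in\mathcal W^+_{\vec p,i}$, then by (3.2) the same argument applies to $u^{-1}$ and $\vec p\,'$. For each $g$, it gives a function $G$ with $u_Q^{-1}\langle|g|\rangle_Q\lesssim G(x)$ for $x_i\in Q$, and $\|G\|_{\vec p\,'}\lesssim\|g/u\|_{\vec p\,'}$.

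Let $f$ be bounded with bounded support. Fix the variables other than $x_i$ and apply Lemma 1.5 in $\mathbb R^{n_i}$. Summing over the $3^{n_i}$ families $\mathcal S$, we obtain
$$\int(\mathcal M_if)|g|\,dx_i\lesssim\sum_{\mathcal S}\sum_{Q\in\mathcal S}\langle|f|\rangle_Q\langle|g|\rangle_Q|E_Q|\lesssim\int FG\,dx_i .$$
Integration in the other variables, Hölder's inequality, and (1.1) give $\|u\mathcal M_if\|_{\vec p}\lesssim\|uf\|_{\vec p}$. This completes the proof of Theorem 3.2. ∎

## 4 Characterizations for Two Exponents

In this section, we take $d=2$ and treat cubes and rectangles together. We write $(x,y)\in\mathbb R^n\times\mathbb R^m$, $\vec p=(p,q)$, and $R=P_R\times Q_R$. For a weight $u$, let
$$c_R:=\|u^{-1}\|_{(p',q'),R},\qquad\Gamma_R(y):=c_R^p\,\|u(\cdot,y)\|_{p,P_R}^p\,\mathbf 1_{Q_R}(y).$$

**Definition 4.1.** Let $\mathcal B\in\{\mathcal Q,\mathcal R\}$ and $1<q\le p<\infty$. We say that $u$ satisfies the *$(p,q)$-packing condition* on $\mathcal B$ if there is a constant $K$ such that
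$$\Big\|\Big(\sum_R\lambda_R\Gamma_R\Big)^{1/p}\Big\|_{q,Q_0}\le K\Big(\frac1{|Q_0|}\sum_R\lambda_R|Q_R|\Big)^{1/p}\tag{4.1}$$
for every cube $Q_0\subset\mathbb R^m$, every finite family of $R\in\mathcal B$ with $Q_R\subset Q_0$, and all $\lambda_R>0$. For $1<p<q<\infty$, the condition means that $u^{-1}$ satisfies the $(p',q')$-packing condition.

With a single term and $Q_R=Q_0$, (4.1) says that $[u]_{(p,q),\mathcal B}\le K$.

**Theorem 4.2.** Let $p,q\in(1,\infty)$, $\mathcal B\in\{\mathcal Q,\mathcal R\}$, and let $u$ be a weight. The following statements are equivalent:

(i) $\mathcal M_{\mathcal B}$ is bounded on $L^{(p,q)}_u$;

(ii) $u\in\mathcal A_{(p,q)}(\mathcal B)$, and there is a $v\in A_1(\mathbb R^m)$ such that $u(x,y)[v(y)]^{1/p-1/q}$ belongs to $\mathcal A_p(\mathcal B)$;

(iii) $u$ satisfies the $(p,q)$-packing condition on $\mathcal B$.

**Remark 4.3.** This contains Kurtz's theorem. Indeed, let $u=u_1(x)u_2(y)$ with $u_1^p\in A_p$ and $u_2^q\in A_q$. By the Jones factorization (see [10]), $u_2=a^{1/q}b^{-1/q'}$ with $a,b\in A_1$. Then (ii) holds with $v:=b$ if $p<q$, and with $v:=a$ if $q<p$.

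To prove Theorem 4.2, we need three lemmas. The first is the main theorem of Lerner [16], and we use it only for cubes.

**Lemma 4.4.** Let $X$ be a Banach function space that is $s$-concave for some $s\in(1,\infty)$. If $\mathcal M_{\mathcal Q}$ is bounded on $X$, then it is bounded on the associate space $X'$.

By Minkowski's inequality, $L^{(p,q)}_u$ is $\max\{p,q\}$-concave, so Lemma 4.4 applies to it. The second lemma rests on a reverse Hölder inequality for mixed norms.

**Lemma 4.5.** Let $1<q<p<\infty$ and $[u]_{(p,q),\mathcal Q}\le K$. For every $f$, there is a function $F\ge0$ such that $\|F\|_{(p,q)}\lesssim\|uf\|_{(p,q)}$ and
$$\langle|f|\rangle_R\lesssim c_R\inf_RF\quad\text{for all }R\in\mathcal Q.$$
The implicit constants depend only on $K$, $p$, $q$, $n$, and $m$.

*Proof.* Since $p'<q'$, every cube $R$ satisfies
$$\|u^{-1}\|_{p',R}\le c_R\le K/\langle u\rangle_R\le K\langle u^{-1}\rangle_R\le K\|u^{-1}\|_{p',R}.\tag{4.2}$$
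By Lemma 1.6, there is a $\rho>1$ with
$$\|u^{-1}\|_{(\rho p',\rho p'),R}\lesssim c_R.\tag{4.3}$$

Fix $R=P\times Q\in\mathcal Q$, and let $W(y):=\|u^{-1}(\cdot,y)\|_{p',P}$. Given a dyadic subcube $Q'$ of $Q$, divide $P$ into cubes $P_1,\dots,P_J$ of edge length $l(Q')$. By Minkowski's inequality in $L^{q'/p'}$ and (4.2),
$$\|W\|_{q',Q'}^{p'}\le\frac1J\sum_jc_{P_j\times Q'}^{p'}\le\frac{K^{p'}}J\sum_j\langle u^{-p'}\rangle_{P_j\times Q'}=K^{p'}\|W\|_{p',Q'}^{p'}.$$
We apply Lemma 1.6 to $W$. After decreasing $\rho$ if necessary, we obtain
$$\|u^{-1}\|_{(p',\rho q'),R}\lesssim c_R.\tag{4.4}$$

For $\theta\in(0,1)$, let
$$\frac1a:=\frac\theta{\rho p'}+\frac{1-\theta}{p'},\qquad\frac1b:=\frac\theta{\rho p'}+\frac{1-\theta}{\rho q'}.$$
Then $a>p'$, and we fix $\theta$ so small that $b>q'$. By (4.3), (4.4), and Hölder's inequality, $\|u^{-1}\|_{(a,b),R}\lesssim c_R$. Hence
$$\langle|f|\rangle_R\lesssim c_R\|uf\|_{(a',b'),R}\le c_R\inf_RF,\qquad F:=\mathcal M_2^{(b')}\mathcal M_1^{(a')}(uf).$$
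The operator $\mathcal M_1^{(a')}$ is bounded on $L^{(p,q)}$ because $a'<p$. The operator $\mathcal M_2^{(b')}$ is bounded there by Lemma 1.4, because $b'<q<p$. ∎

The third lemma passes from the local condition (4.1) to a global one. Its proof is the atomic decomposition for the sequence spaces of Frazier and Jawerth [8]. A multiplier estimate of a similar kind, due to Nazarov, appears in [9].

**Lemma 4.6.** Let $q<p$, $\theta:=q/p$, and assume (4.1). Consider a countable family of $R\in\mathcal B$ whose cubes $Q_R$ lie in one dyadic grid. Then, for all $\lambda_R\ge0$,
$$\int_{\mathbb R^m}\Big(\sum_R\lambda_R\Gamma_R\Big)^\theta dy\lesssim K^q\int_{\mathbb R^m}\Big(\sum_R\lambda_R\mathbf 1_{Q_R}\Big)^\theta dy .$$

*Proof.* We may assume that the family is finite and that all $\lambda_R>0$. Let $h:=\sum_R\lambda_R\mathbf 1_{Q_R}$ and $O_k:=\{h>2^k\}$ for $k\in\mathbb Z$. Each $R$ belongs to exactly one of the families
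$$\mathcal F_k:=\left\{R:\ |Q_R\cap O_k|>|Q_R|/2\ge|Q_R\cap O_{k+1}|\right\}.$$
The maximal cubes among the $Q_R$ with $R\in\mathcal F_k$ are disjoint, and their total measure is at most $2|O_k|$. For each such maximal cube $Q_0$,
$$\sum_{R\in\mathcal F_k,\,Q_R\subset Q_0}\lambda_R|Q_R|\le2\int_{Q_0\setminus O_{k+1}}h\le2^{k+2}|Q_0|.$$
Since $\theta<1$, applying (4.1) to each pair $(k,Q_0)$ gives
$$\int\Big(\sum_R\lambda_R\Gamma_R\Big)^\theta\le2K^q\sum_k2^{(k+2)\theta}|O_k|\lesssim K^q\int h^\theta .$$
This proves the lemma. ∎

With these lemmas, we prove Theorem 4.2.

*Proof of Theorem 4.2.* If $p=q$, both (ii) and (iii) reduce to $u\in\mathcal A_p(\mathcal B)$, and the theorem is classical. So let $p\ne q$.

Each of the three statements is unchanged when $(u,p,q)$ is replaced by $(u^{-1},p',q')$. For (ii) and (iii), this is immediate. For (i), it follows from Theorem 3.2(ii) if $\mathcal B=\mathcal R$, and from Lemma 4.4 if $\mathcal B=\mathcal Q$. Thus we may assume that $q<p$. Let $\gamma:=1/q-1/p>0$.

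*(i) implies (ii).* By (1.3), $u\in\mathcal A_{(p,q)}(\mathcal B)$.

Let $\mathcal B=\mathcal R$. By Theorem 3.2, $u\in\mathcal A_p^1$ and $u\in\mathcal W^+_{(p,q),2}$. The latter gives a $v\in A_1(\mathbb R^m)$ with $uv^{-\gamma}\in\mathcal A^2_p$. Since $v$ does not depend on $x$, we also have $uv^{-\gamma}\in\mathcal A^1_p$. Muckenhoupt's theorem in each variable, (1.2), and (1.3) show that $uv^{-\gamma}\in\mathcal A_p(\mathcal R)$.

Let $\mathcal B=\mathcal Q$. By Muckenhoupt's theorem, the pairs
$$\Big(\Big[\sum_j(\mathcal M_{\mathcal Q}f_j)^p\Big]^{1/p},\ \Big[\sum_j|f_j|^p\Big]^{1/p}\Big)$$
form a $\mathcal Q$-admissible family. By Lemmas 4.4 and 1.8, (2.2) holds for $T=\mathcal M_{\mathcal Q}$ with $k=1$, $s=q$, and some $C_0$. Let $B$ be the constant of Theorem 2.1(ii). Let $\varepsilon_0$ be given by Lemma 1.7 on $\mathbb R^{n+m}$, for the exponent $p$ and the constant $\max\{6C_0,B\}$.

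Theorem 2.1 with $\varepsilon:=\varepsilon_0$, together with (1.3), gives a weight $H(y)$ such that
$$[u/H]_{p,\mathcal Q}\le6C_0,\qquad\mathcal M_{\mathcal Q}H\le BH,\qquad v:=H^{(1-\varepsilon_0)/\gamma}\in A_1(\mathbb R^m).$$
By Lemma 1.7(ii), $uv^{-\gamma}=(u/H)H^{\varepsilon_0}\in\mathcal A_p(\mathcal Q)$.

*(ii) implies (iii).* Let $U:=uv^{-\gamma}$. For $R\in\mathcal B$,
$$\|u\|_{(p,q),R}\|U^{-1}\|_{p',R}\ge\langle u\rangle_R\langle u^{-1}\rangle_R\inf_{Q_R}v^\gamma\ge\inf_{Q_R}v^\gamma .$$
Since $u\in\mathcal A_{(p,q)}(\mathcal B)$ and $U\in\mathcal A_p(\mathcal B)$, it follows that
$$c_R\|uv^{-\gamma}\|_{p,R}\lesssim\Big(\inf_{Q_R}v\Big)^{-\gamma}.\tag{4.5}$$
By Hölder's inequality, the left-hand side of (4.1) is at most
$$\langle v\rangle_{Q_0}^\gamma\Big(\frac1{|Q_0|}\sum_R\lambda_R|Q_R|\,c_R^p\|uv^{-\gamma}\|_{p,R}^p\Big)^{1/p}.$$
So (4.1) follows from (4.5) and $\langle v\rangle_{Q_0}\lesssim\inf_{Q_0}v$.

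*(iii) implies (i).* First let $\mathcal B=\mathcal Q$. Let $f$ be bounded with bounded support, and let $\mathcal S$ be one of the families in Lemma 1.5. Put $a_R:=\langle|f|\rangle_R/c_R$ and $g:=\sum_{R\in\mathcal S}\langle|f|\rangle_R\mathbf 1_{E_R}$. Since the sets $E_R$ are disjoint,
$$\|(ug)(\cdot,y)\|_{L^p}^p\le\sum_{R\in\mathcal S}a_R^p|P_R|\,\Gamma_R(y).$$
Lemma 4.6 with $\lambda_R:=a_R^p|P_R|$ gives the first inequality in
$$\|ug\|_{(p,q)}\lesssim\Big\|\Big(\sum_{R\in\mathcal S}a_R^p\mathbf 1_R\Big)^{1/p}\Big\|_{(p,q)}\lesssim\Big\|\sum_{R\in\mathcal S}a_R\mathbf 1_{E_R}\Big\|_{(p,q)}\lesssim\|uf\|_{(p,q)}.$$
The second follows from $\mathbf 1_R\le2\mathcal M_2\mathcal M_1\mathbf 1_{E_R}$ and Lemma 1.4. The third follows from Lemma 4.5. Thus $\mathcal M_{\mathcal Q}$ is bounded, and its norm depends only on $K$, $p$, $q$, $n$, and $m$.

Now let $\mathcal B=\mathcal R$. For every $\delta>0$, the weight $u(\delta x,y)$ satisfies (4.1) with the same $K$. Let $\mathcal M^\delta$ be the maximal operator over the rectangles with $l(P_R)=\delta\,l(Q_R)$. By the case of cubes and a change of variables, the operators $\mathcal M^\delta$ are uniformly bounded on $L^{(p,q)}_u$. For bounded $f$, the Lebesgue differentiation theorem gives, almost everywhere,
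$$\mathcal M_2f\le\liminf_{j\to\infty}\mathcal M^{1/j}f,\qquad\mathcal M_1f\le\liminf_{j\to\infty}\mathcal M^{j}f .$$
By Fatou's lemma and (1.2), $\mathcal M_{\mathcal R}$ is bounded. This completes the proof of Theorem 4.2. ∎

As an application, we identify the weighted mixed-norm spaces to which extrapolation is possible.

**Corollary 4.7.** Let $\vec p\in(1,\infty)^d$, and let either $\mathcal B=\mathcal R$, or $d=2$ and $\mathcal B=\mathcal Q$. The inequality $\|uF\|_{\vec p}\lesssim\|uG\|_{\vec p}$ holds on every $\mathcal B$-admissible family if and only if $u$ satisfies the condition of Theorem 3.2(ii) or of Theorem 4.2(ii), respectively.

*Proof.* The pairs $(\mathcal M_{\mathcal B}f,|f|)$ form a $\mathcal B$-admissible family, which gives the necessity. Conversely, the condition makes $\mathcal M_{\mathcal B}$ bounded on both $L^{\vec p}_u$ and $L^{\vec p\,'}_{1/u}$, and Lemma 1.8 applies. ∎

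## 5 Insufficiency of Kurtz's Condition

In this section, we show that the second requirement in Theorem 4.2(ii) cannot be dropped.

**Theorem 5.1.** Let $\vec p\in(1,\infty)^d$ have at least two distinct entries. Then there is a $u\in\mathcal A_{\vec p}(\mathcal R)$ such that neither $\mathcal M_{\mathcal Q}$ nor $\mathcal M_{\mathcal R}$ is bounded on $L^{\vec p}_u$.

We deduce this from a family of examples on $\mathbb R\times\mathbb R$, which also shows what the packing condition measures. Recall that the *Assouad dimension* $\dim_AZ$ of $Z\subset\mathbb R$ is the infimum of all $\alpha\ge0$ with the following property: for $0<\delta\le\ell$, every interval of length $\ell$ contains at most $C(\ell/\delta)^\alpha$ points of $Z$ that are $\delta$-separated. An *averaging operator* is an operator $f\mapsto\sum_R\langle f\rangle_R\mathbf 1_R$, where $R$ runs over finitely many disjoint cubes of the same size.

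Let $1<q<p<\infty$, $a\in(1/p,1/q)$, and $b\in(0,1/p)$. Put
$$\gamma:=\frac1q-\frac1p,\qquad D:=\frac{1/q-a}{\gamma}\in(0,1).$$
Let $Z\subset[0,1]$ be nonempty and countable, and let $\{y_j\}_{j\in\mathbb N}$ list each point of $Z$ infinitely often. Choose pairwise disjoint intervals $I_j:=[x_j-j,x_j+j]$. For $x\in I_j$, define
$$\Phi(x):=\left(\frac j{|x-x_j|}\right)^b,\qquad u(x,y):=\max\left\{1,\ \min\left\{\Phi(x),|y-y_j|^{-a}\right\}\right\}.$$
For all other $x$, let $\Phi(x):=1$ and $u(x,y):=1$. Thus $1\le u\le\Phi$.

**Proposition 5.2.** The weight $u$ has the following properties.

(i) $u\in\mathcal A_{(p,q)}(\mathcal R)$ for every $Z$.

(ii) If $\dim_AZ>D$, then the averaging operators are not uniformly bounded on $L^{(p,q)}_u$.

(iii) If $\dim_AZ<D$, then $\mathcal M_{\mathcal R}$ is bounded on $L^{(p,q)}_u$.

*Proof.* (i) Let $R=P\times Q$. Since $c_R\le1/\inf_Ru$, it suffices to show that $\|u\|_{(p,q),R}\lesssim\inf_Ru$. We use that $|t|^{-bp}$ and $|t|^{-aq}$ belong to $A_1(\mathbb R)$.

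*Case 1)* $P\subset I_j$ for some $j$. Then
$$\begin{aligned}\|u\|_{(p,q),R}&\le1+\min\left\{\|\Phi\|_{p,P},\ \left\||\cdot-y_j|^{-a}\right\|_{q,Q}\right\}\\&\lesssim1+\min\Big\{\inf_P\Phi,\ \inf_Q|\cdot-y_j|^{-a}\Big\}\le2\inf_Ru .\end{aligned}$$

*Case 2)* $P$ lies in no $I_j$. Then each nonempty $P\cap I_j$ reaches an endpoint of $I_j$, where $\Phi=1$. Hence $\int_{P\cap I_j}\Phi^p\lesssim|P\cap I_j|$. It follows that $\|u\|_{(p,q),R}\le\|\Phi\|_{p,P}\lesssim1\le\inf_Ru$.

(ii) Suppose that the averaging operators are uniformly bounded. Let $0<\delta\le\ell\le1$, and let $[c,c+\ell]$ contain $J$ points of $Z$ that are $\delta$-separated. Write these points as $y_j$, using indices $j\ge4$ with $(j/4)^b\ge\delta^{-a}$. For these indices, put
$$P_j:=[x_j,x_j+4\ell],\qquad Q:=[c,c+4\ell],\qquad f:=\sum_j\mathbf 1_{P_j\times[c+3\ell,\,c+4\ell]} .$$
On the support of $f$, we have $u\le\ell^{-a}$. Hence
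$$\|uf\|_{(p,q)}\le\ell^{-a}(4J\ell)^{1/p}\ell^{1/q}.$$
Let $T$ be the averaging operator over the squares $P_j\times Q$. Then $Tf=1/4$ on each of them. Moreover, $u\ge\delta^{-a}$ on $P_j\times(y_j,y_j+\delta)$, and the intervals $(y_j,y_j+\delta)\subset Q$ are disjoint. Hence
$$\|uTf\|_{(p,q)}\ge\tfrac14\,\delta^{-a}(4\ell)^{1/p}(J\delta)^{1/q}.$$
Comparing the two estimates gives $J\lesssim(\ell/\delta)^D$. Since $Z\subset[0,1]$, this implies that $\dim_AZ\le D$.

(iii) Choose $\beta$ with $1-D<\beta<1-\dim_AZ$. Then $a-\beta\gamma<1/p$. Since $0<\beta<1-\dim_AZ$, the weight $v:=\operatorname{dist}(\cdot,Z)^{-\beta}$ belongs to $A_1(\mathbb R)$ by [6]. We verify (4.5) for every rectangle $R=P\times Q$. As shown in Section 4, this implies the packing condition, and hence the boundedness of $\mathcal M_{\mathcal R}$.

Let $S:=\sup_Qv^{-\gamma}$. Since $\dim_AZ<1$, the interval $Q$ contains a point whose distance from $Z$ is at least a fixed multiple of $|Q|$. So $S\gtrsim|Q|^{\beta\gamma}$. We claim that, for every $j$,
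$$\left\||\cdot-y_j|^{-a}v^{-\gamma}\right\|_{p,Q}\lesssim S\inf_Q|\cdot-y_j|^{-a}.$$
If $y_j\notin3Q$, then $|y-y_j|$ is comparable to a constant on $Q$, and the claim is clear. If $y_j\in3Q$, we use $v^{-\gamma}\le|\cdot-y_j|^{\beta\gamma}$ and $a-\beta\gamma<1/p$. The left-hand side is then at most $C|Q|^{\beta\gamma-a}$, and the claim follows.

In Case 1 above, the claim gives
$$\|uv^{-\gamma}\|_{p,R}\le S+\min\left\{S\|\Phi\|_{p,P},\ \left\||\cdot-y_j|^{-a}v^{-\gamma}\right\|_{p,Q}\right\}\lesssim S\inf_Ru .$$
In Case 2, $\|uv^{-\gamma}\|_{p,R}\le S\|\Phi\|_{p,P}\lesssim S\inf_Ru$. Since $c_R\le1/\inf_Ru$, we obtain (4.5). ∎

*Proof of Theorem 5.1.* Choose $k$ with $p_k\ne p_{k+1}$. Suppose first that $p_{k+1}<p_k$. Take the above weight with $(p,q):=(p_k,p_{k+1})$ and $Z:=\mathbb Q\cap[0,1]$, so that $\dim_AZ=1>D$. Regard it as a function of the first coordinates of $x_k$ and $x_{k+1}$.

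The normalized mixed norms of $u$ and $u^{-1}$ over rectangles equal the two-dimensional ones. So $u\in\mathcal A_{\vec p}(\mathcal R)$ by Proposition 5.2(i). In the proof of Proposition 5.2(ii), multiply each square, and the support of $f$, by a cube of edge length $4\ell$ in the remaining coordinates. This multiplies the norms of $uf$ and $uTf$ by the same factor. Hence the averaging operators are not uniformly bounded on $L^{\vec p}_u$.

If $p_{k+1}>p_k$, apply this construction to $\vec p\,'$ and take the reciprocal weight. The class $\mathcal A_{\vec p}(\mathcal R)$ is symmetric under this operation, and averaging operators are self-adjoint. By (1.1), the same two conclusions hold.

Finally, every averaging operator $T$ satisfies $|Tf|\le\mathcal M_{\mathcal Q}f\le\mathcal M_{\mathcal R}f$. This completes the proof of Theorem 5.1. ∎

## Abstract

For any number of exponents in $(1,\infty)$, we characterize the weights, not necessarily of product type, for which the strong maximal operator is bounded on a mixed-norm Lebesgue space. For two exponents, we do the same for the Hardy–Littlewood maximal operator. In that case, the criterion for both operators consists of Kurtz's Muckenhoupt-type condition and the existence of one auxiliary $A_1$ weight in the outer variable, and it is equivalent to an explicit packing condition. We also show that Kurtz's condition alone is insufficient whenever two exponents differ.
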